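\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Tetrahedral Veneziano amplitudes for symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\d{{\rm d}}

\begin{document}
\maketitle

\begin{abstract}
In {\tt solv-int/9904005} Korepanov derived an integral Yang--Baxter
equation from a M\"obius invariant change of three scalar variables.
Here the scalars are replaced by points of any simple Euclidean Jordan
algebra. The outcome is a five-parameter Yang--Baxter equation for
explicit probability kernels with symmetry $sp(2n,\mathbb R)$, $su(n,n)$,
$so^*(4n)$, $so(2,n)$ or $e_{7(-25)}$, again proved by a change of
variables. For full matrix algebras I also give a birational change of
variables that satisfies the functional tetrahedron equation.
\end{abstract}

\section{Introduction}

Following the treatment of Veneziano duality in~\cite{KS},
Korepanov~\cite{K} constructed a M\"obius invariant solution of the
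functional tetrahedron equation (FTE). He used it as a change of variables
in a Yang--Baxter equation (YBE) whose weights are products of powers of
differences of numbers. The explicit weights, the integration domains and
the convergence were left open.

Weights of this kind have since been obtained by algebraic methods. The
$sl(2)$ kernel, integrated over ordered pairs of points of an interval, is
in~\cite{DKK}. Integral solutions are known for the principal series of
$SL(2,\mathbb C)$ and $SL(n,\mathbb C)$ \cite{DKM,DM} (see
also~\cite{Ner}), for the conformal group of Euclidean space~\cite{CDI},
and for the $p$-adic line~\cite{GK}. In~\cite{CDI} the signature is taken
Euclidean so that the operators are well defined.

The main result of this paper is the YBE (\ref{YBE}) for the kernels
(\ref{K}), valid for {\em every irreducible symmetric cone}, the exceptional
one included. The kernels are probability densities, so no regularization
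is needed, and the two integrands are matched point by point by an explicit
M\"obius invariant map. The half-line gives the case of \cite{K,DKK}. To my
knowledge, such positive solutions were not known for any other cone, and
no integral kernel of this type was known for the real, quaternionic or
octonionic cones of rank at least three.

Section~\ref{sec FTE} contains two further results. Both the FTE and the
pointwise form of the YBE extend to real, complex and quaternionic matrices
of any size. On the other hand, the duality underlying (\ref{YBE}) violates
the functional pentagon equation (FPE) of~\cite{KS} for every cone of rank
greater than one.

\section{A functional transformation for edge variables from the geometric
mean}
\label{sec R}

Let $V$ be a simple Euclidean Jordan algebra of rank $\rho$, with
determinant~$\Delta$, quadratic representation $P$ and open cone of
squares~$\Omega$. Thus $V$ consists of the Hermitian $\rho\times\rho$
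matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$ (where
$P(m)\xi=m\xi m$), or of the Hermitian $3\times3$ matrices over the
octonions, or is a Minkowski space. Put $\nu=\dim V/\rho$. Write $a<b$ if
$b-a\in\Omega$, and set
$$
(a,b)=\{\xi\colon\ a<\xi<b\},\qquad [a,b]=\Delta(b-a).
$$

We need some standard facts~\cite{FK}. Let $\xi,\eta,m\in\Omega$. The
operator $P(m)$ is a linear automorphism of $\Omega$ with determinant
$\Delta(m)^{2\nu}$, and it multiplies $\Delta$ by $\Delta(m)^2$. Every linear
automorphism $\ell$ of $\Omega$ satisfies
\begin{equation}
(\ell\xi)^{-1}=(\ell^*)^{-1}\xi^{-1},\qquad P(\ell m)=\ell P(m)\ell^*.
\label{lin}
\end{equation}
Inversion reverses the order on $\Omega$, has differential $-P(\xi)^{-1}$,
and obeys Hua's identities: for $\xi<\eta$,
\begin{equation}
\Delta(\xi^{-1}-\eta^{-1})=\frac{\Delta(\eta-\xi)}{\Delta(\xi)\Delta(\eta)},
\qquad
(\xi^{-1}-\eta^{-1})^{-1}=\xi+P(\xi)(\eta-\xi)^{-1}.
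\label{Hua}
\end{equation}
Hence $\iota_m(\xi)=P(m)\xi^{-1}$ is an order reversing involution of
$\Omega$ that preserves the measure $\Delta(\xi)^{-\nu}\d\xi$. Given
$B,C\in\Omega$, exactly one $\iota_m$ exchanges them. Its centre is the
geometric mean $m=P(B^{1/2})\bigl(P(B^{-1/2})C\bigr)^{1/2}$, see~\cite{Lim}.

Now let $b,c\in(a,d)$. The map
$$
\varphi_{a,d}(\xi)=(\xi-a)^{-1}-(d-a)^{-1}
$$
is an order reversing diffeomorphism of $(a,d)$ onto $\Omega$. With $m$ the
geometric mean of $\varphi_{a,d}(b)$ and $\varphi_{a,d}(c)$, define
\begin{equation}
\sigma^{a,d}_{b,c}=\varphi_{a,d}^{-1}\circ\iota_m\circ\varphi_{a,d}.
\label{sigma}
\end{equation}
This is an order reversing involution of $(a,d)$ that exchanges $b$ and~$c$.
It therefore gives a diffeomorphism
\begin{equation}
\{s\colon\ a<s,\ s<b,\ s<c\}\ \longrightarrow\
\{t\colon\ b<t,\ c<t,\ t<d\}.
\label{dom}
\end{equation}
The points $b$ and $c$ need not be comparable.

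Take a triangulated polygon with vertices $1,2,3,\ldots$, and attach
$\kappa_{ij}\in V$ to each of its sides and diagonals $ij$, $i<j$. Call the
labelling {\em admissible\/} if $\kappa_{12}<\kappa_{23}<\kappa_{34}<\cdots$
and
$$
\kappa_{ij}<\kappa_{ik}<\kappa_{jk}\quad\hbox{in every triangle }i<j<k.
$$
Induction on $j-i$ gives $\kappa_{i,i+1}\le\kappa_{ij}\le\kappa_{j-1,j}$.
So $\kappa_{ij}<\kappa_{jk}$ whenever both labels are present.

If two triangles form a quadrilateral $i<j<k<l$, put
\begin{equation}
a=\kappa_{ij},\quad b=\kappa_{jk},\quad c=\kappa_{il},\quad d=\kappa_{kl},
\qquad s=\kappa_{ik},\quad t=\kappa_{jl}.
\label{quad}
\end{equation}
Whichever diagonal is present, admissibility implies $b,c\in(a,d)$. The
{\em flip\/} replaces one diagonal by the other according to
$t=\sigma^{a,d}_{b,c}(s)$. By (\ref{dom}), it is a diffeomorphism between
the sets of admissible labellings of the two triangulations.

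Place the twelve edge variables of \cite{K} on the chords of a hexagon:
\begin{equation}
\begin{array}{c|cccccc|ccc|ccc}
ij&12&23&34&45&56&16&24&46&26&15&13&35\\ \hline
\kappa_{ij}&p&z&y&x&r&q&u&v&w&f&g&h
\end{array}
\label{hex}
\end{equation}
Fix outer variables with $p<q<r$ and $p<z<y<x<r$. The admissible values of
the inner variables form the domains
\begin{align*}
D&=\{(u,v,w)\colon\ z<u<y,\ \ x<v<r,\ \ u<w<v,\ \ q<w\},\\
D'&=\{(f,g,h)\colon\ p<g<z,\ \ y<h<x,\ \ g<f<h,\ \ f<q\}.
\end{align*}
The flips in the quadrilaterals $1246$, $1234$, $1456$, $1345$, in this
order, compose to a diffeomorphism $R\colon D\to D'$. With $e=\kappa_{14}$,
it reads
\begin{equation}
e=\sigma^{p,v}_{u,q}(w),\quad g=\sigma^{p,y}_{z,e}(u),\quad
f=\sigma^{e,r}_{x,q}(v),\quad h=\sigma^{g,x}_{y,f}(e).
\label{R}
\end{equation}

\section{M\"obius invariance}
\label{sec Mob}

The M\"obius group of $V$ is generated by the translations, the linear
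automorphisms of $\Omega$ and the map $\xi\mapsto-\xi^{-1}$. For the five
kinds of algebras listed above, its Lie algebra is $sp(2\rho,\mathbb R)$,
$su(\rho,\rho)$, $so^*(4\rho)$, $e_{7(-25)}$ and $so(2,\dim V)$ respectively.
We apply the last generator only to configurations lying in $\Omega$ or
in~$-\Omega$, where it preserves the order.

{\em The flip, and hence $R$, commutes with each generator $G$.} To see this,
note that
$$
\varphi_{Ga,Gd}(G\xi)=\ell\,\varphi_{a,d}(\xi)
$$
with a linear automorphism $\ell$ of $\Omega$. Indeed, $\ell=1$ for a
translation, $\ell=(G^*)^{-1}$ for a linear $G$ by (\ref{lin}), and
$\ell=P(a)$ for the inversion by (\ref{Hua}). By (\ref{lin}) again,
$\ell\circ\iota_m\circ\ell^{-1}=\iota_{\ell m}$. This involution exchanges
$\varphi_{Ga,Gd}(Gb)$ and $\varphi_{Ga,Gd}(Gc)$, so by uniqueness it is the
one used in (\ref{sigma}) for the transformed labels.

Each generator also has a positive multiplier $J$ such that
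\begin{equation}
[Ga,Gb]=J(a)J(b)\,[a,b],\qquad \d(G\xi)=J(\xi)^{2\nu}\d\xi.
\label{J}
\end{equation}
It is constant for affine $G$ and equals $|\Delta(\xi)|^{-1}$ for the
inversion.

\section{Volume elements and multiplicative relations for a flip}
\label{sec vol}

In the notation (\ref{quad}), let $B,C,S,T$ be the images of $b,c,s,t$
under $\varphi_{a,d}$. Since $\iota_m$ sends $S,B,C$ to $T,C,B$,
formula (\ref{Hua}) gives
\begin{equation}
\begin{gathered}
\frac{\Delta(S-B)}{\Delta(S)}=\frac{\Delta(C-T)}{\Delta(C)},\qquad
\Delta(S)\Delta(T)=\Delta(B)\Delta(C),\\
\frac{\Delta(S-C)}{\Delta(S)}=\frac{\Delta(B-T)}{\Delta(B)},\qquad
\frac{\d S}{\Delta(S)^\nu}=\frac{\d T}{\Delta(T)^\nu}.
\end{gathered}
\label{caps}
\end{equation}
To return to small letters, use
$$
\Delta(S)=\frac{[s,d]}{[a,s][a,d]},\qquad
\Delta(S-B)=\frac{[s,b]}{[a,s][a,b]},\qquad
\d S=\frac{\d s}{[a,s]^{2\nu}}
$$
and the similar formulas for the other letters. The four relations
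(\ref{caps}) become
\begin{align}
\frac{[s,b][c,d]}{[a,b][s,d]}&=\frac{[c,t]}{[a,t]},\label{r1}\\
\frac{[a,s][c,d]}{[a,b][s,d]}&=\frac{[t,d][a,c]}{[b,d][a,t]},\label{r2}\\
\frac{[s,c]}{[s,d]}&=\frac{[b,t][a,c]}{[b,d][a,t]},\label{r3}\\
\frac{\d s}{[a,s]^\nu[s,d]^\nu}&=\frac{\d t}{[a,t]^\nu[t,d]^\nu}.\label{r4}
\end{align}

Give each vertex $i$ of the polygon a number $\theta_i$, write
$\theta_{ij}=\theta_j-\theta_i$, and give each triangle $i<j<k$ the weight
\begin{equation}
A_{ijk}=\frac{[\kappa_{ij},\kappa_{ik}]^{\theta_{jk}-\nu}\,
[\kappa_{ik},\kappa_{jk}]^{\theta_{ij}-\nu}}
{[\kappa_{ij},\kappa_{jk}]^{\theta_{ik}-\nu}}.
\label{A}
\end{equation}
Raise (\ref{r1}), (\ref{r2}), (\ref{r3}) to the powers $\theta_{ij}-\nu$,
$\theta_{jk}$, $\theta_{kl}-\nu$ respectively, and multiply them together
with (\ref{r4}). The product is the pointwise duality
\begin{equation}
A_{ijk}\,A_{ikl}\,\d\kappa_{ik}=A_{jkl}\,A_{ijl}\,\d\kappa_{jl}.
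\label{dual}
\end{equation}
For $V=\mathbb R$ this way of obtaining Veneziano duality is due
to~\cite{KS}. For related beta integrals over $V$, used as intertwining
operators, see~\cite{Nak}.

\section{Yang--Baxter equation}
\label{sec YBE}

Let line $i$ carry two real parameters $\lambda_i,\mu_i$. At a crossing of
lines $i<j$, let the variable on line $i$ change from $a$ to $a'$, and that
on line $j$ from $b$ to~$b'$. Put
$$
\alpha=\lambda_i-\lambda_j,\qquad\beta=\mu_j-\lambda_i,\qquad
\gamma=\mu_i-\mu_j.
$$
The weight of the crossing is zero unless $a<b'<a'<b$, and then it is
\begin{equation}
K_{ij}(a,b\,|\,b',a')=
\frac{\Gamma_\Omega(\alpha+\beta+\gamma)}
{\Gamma_\Omega(\alpha)\Gamma_\Omega(\beta)\Gamma_\Omega(\gamma)}\,
\frac{[a,b']^{\alpha-\nu}[b',a']^{\beta-\nu}[a',b]^{\gamma-\nu}}
{[a,b]^{\alpha+\beta+\gamma-\nu}},
\label{K}
\end{equation}
where $\Gamma_\Omega(\alpha)=\int_\Omega \exp(-{\rm tr}\,\xi)\,
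\Delta(\xi)^{\alpha-\nu}\d\xi$. For $\alpha,\beta>\nu-1$, Gindikin's beta
integral \cite[Chapter~VII]{FK} says that
$$
\int_{(a,b)}[a,\xi]^{\alpha-\nu}[\xi,b]^{\beta-\nu}\d\xi=
\frac{\Gamma_\Omega(\alpha)\Gamma_\Omega(\beta)}{\Gamma_\Omega(\alpha+\beta)}
\,[a,b]^{\alpha+\beta-\nu}.
$$
Applying it twice, we see that for $\alpha,\beta,\gamma>\nu-1$ the kernel
(\ref{K}) is a probability density in $b',a'$. It cuts $b-a$ into three parts
according to the matrix Dirichlet law~\cite{OR}.

Here is the main result. {\em Put
$(\theta_1,\ldots,\theta_6)=(\lambda_3,\lambda_2,\lambda_1,\mu_3,\mu_2,\mu_1)$
and suppose that $\theta_{i+1}-\theta_i>\nu-1$ for $i=1,\ldots,5$. Then, for
all $p<q<r$ and all $x,y,z\in V$,
\begin{equation}
\begin{split}
&\int K_{23}(q,r\,|\,w,v)\,K_{13}(p,w\,|\,z,u)\,K_{12}(u,v\,|\,y,x)
\,\d u\,\d v\,\d w\\
&\quad=\int K_{12}(p,q\,|\,g,f)\,K_{13}(f,r\,|\,h,x)\,K_{23}(g,h\,|\,z,y)
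\,\d f\,\d g\,\d h.
\end{split}
\label{YBE}
\end{equation}
The map $R$ takes the measure under the first integral sign to the measure
under the second. Each side is a probability density in $x,y,z$, and so is
finite almost everywhere. It is finite everywhere if all
$\theta_{i+1}-\theta_i\ge\nu$.}

To prove this, note first that both integrands vanish unless $p<z<y<x<r$.
When these inequalities hold, the integrands are nonzero exactly on $D$
and~$D'$ respectively. The gamma factors on the two sides coincide, so we
omit them. The integrand on the left is then
\begin{align*}
&[q,w]^{\theta_{12}-\nu}[w,v]^{\theta_{24}-\nu}[v,r]^{\theta_{45}-\nu}
[q,r]^{\nu-\theta_{15}}\\
\times{}&[p,z]^{\theta_{13}-\nu}[z,u]^{\theta_{34}-\nu}[u,w]^{\theta_{46}-\nu}
[p,w]^{\nu-\theta_{16}}\\
\times{}&[u,y]^{\theta_{23}-\nu}[y,x]^{\theta_{35}-\nu}[x,v]^{\theta_{56}-\nu}
[u,v]^{\nu-\theta_{26}}\;=\;E\,A_{126}A_{234}A_{246}A_{456},
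\end{align*}
and the one on the right is
\begin{align*}
&[p,g]^{\theta_{23}-\nu}[g,f]^{\theta_{35}-\nu}[f,q]^{\theta_{56}-\nu}
[p,q]^{\nu-\theta_{26}}\\
\times{}&[f,h]^{\theta_{13}-\nu}[h,x]^{\theta_{34}-\nu}[x,r]^{\theta_{46}-\nu}
[f,r]^{\nu-\theta_{16}}\\
\times{}&[g,z]^{\theta_{12}-\nu}[z,y]^{\theta_{24}-\nu}[y,h]^{\theta_{45}-\nu}
[g,h]^{\nu-\theta_{15}}\;=\;E\,A_{123}A_{135}A_{156}A_{345}.
\end{align*}
Comparison with (\ref{hex}) and (\ref{A}) shows that the factor $E$ is the
same in both cases and contains only outer variables:
$$
E=[p,z]^{\theta_{13}-\nu}[z,y]^{\theta_{24}-\nu}[y,x]^{\theta_{35}-\nu}
[x,r]^{\theta_{46}-\nu}[q,r]^{\nu-\theta_{15}}[p,q]^{\nu-\theta_{26}}.
$$
Each of the four flips (\ref{R}) changes one variable with the others fixed.
By (\ref{dual}), it preserves the product of the four triangle weights and
the three volume elements. Therefore
\begin{equation}
A_{126}A_{234}A_{246}A_{456}\,\d u\,\d v\,\d w=
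A_{123}A_{135}A_{156}A_{345}\,\d f\,\d g\,\d h,
\label{point}
\end{equation}
and integration over $D$ and $D'=R(D)$ gives (\ref{YBE}).

Integrating the left integrand of (\ref{YBE}) over $(y,x)$, then $(z,u)$,
then $(w,v)$, we get~$1$. Finally, if all $\theta_{i+1}-\theta_i\ge\nu$,
the only nonconstant factors that can have negative exponents are
$[p,w]\ge[p,q]$ and $[u,v]\ge[y,x]$. The integrand is then bounded, and so
is~$D$. This completes the proof.

The kernel is M\"obius covariant. With $\delta_i=\mu_i-\lambda_i$,
formula (\ref{J}) shows that $G$ multiplies the measure
$K_{ij}\,\d b'\,\d a'$ by
\begin{equation}
\bigl(J(a')/J(a)\bigr)^{\delta_i}\bigl(J(b')/J(b)\bigr)^{\delta_j}.
\label{cov}
\end{equation}
So the five parameters in (\ref{YBE}) amount to three conformal weights
$\delta_i$ and two spectral parameters.

The statement extends to $N$ lines. Let consecutive terms of
$\lambda_N,\ldots,\lambda_1,\mu_N,\ldots,\mu_1$ increase by more than $\nu-1$.
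Take a wiring diagram in which any two lines cross at most once, start from
$a_1<\cdots<a_N$, and apply (\ref{K}) at each crossing. Diagrams of the same
permutation are related by braid moves and by interchanges of disjoint
crossings. Hence {\em the law of the outgoing variables $a_i'$ depends only
on the permutation}. Moreover, for every $\zeta<a_1$,
$$
\Bigl\langle\prod_i[\zeta,a_i']^{-\delta_i}\Bigr\rangle=
\prod_i[\zeta,a_i]^{-\delta_i}.
$$
This follows, one crossing at a time, from (\ref{cov}) with
$G\xi=-(\xi-\zeta)^{-1}$, because the transformed kernel also has
integral~$1$.

\section{Functional tetrahedron and pentagon equations}
\label{sec FTE}

\subsection*{Matrix edge variables}

Let now $M$ be the algebra of all $n\times n$ matrices over $\mathbb R$,
$\mathbb C$ or $\mathbb H$. All statements below concern generic data.
Whatever we invert is invertible for generic scalar data, and hence for
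generic matrix data.

For a polygon with vertices $(\xi_i,\eta_i)\in M^2$, take as labels the
slopes
$$
\kappa_{ij}=(\eta_j-\eta_i)(\xi_j-\xi_i)^{-1}.
$$
Starting from one side and intersecting lines triangle by triangle, we
recover the polygon from arbitrary slopes on a triangulation. It is unique
up to translation and right multiplication by an invertible matrix, and
these do not change any slope. So (\ref{hex}) defines a birational map
$R_M\colon(u,v,w)\mapsto(f,g,h)$. It commutes with the linear-fractional
action of $GL(2,M)$, which comes from the linear action on the vertices.

{\em The map $R_M$ satisfies the FTE. It also satisfies the pointwise YBE
(\ref{point}), with $\nu=1$ and with $\Delta(\xi)$ the absolute value of the
real determinant of left multiplication by $\xi$ on~$M$.}

We begin with (\ref{point}). In a quadrilateral $1234$, the map
$\varphi_{a,d}$ is induced by an element of $GL(2,M)$ that makes
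$\xi_1=\xi_2$ and $\eta_3=\eta_4$. After a translation these four coordinates
vanish. Then $S=-\eta_1\xi_3^{-1}$, $B=-\eta_2\xi_3^{-1}$,
$C=-\eta_1\xi_4^{-1}$ and $T=-\eta_2\xi_4^{-1}$, so that
\begin{equation}
T=BS^{-1}C.
\label{ass}
\end{equation}
Hence $C-T=(S-B)S^{-1}C$ and $B-T=BS^{-1}(S-C)$. Left and right
multiplication by an element of $M$ have equal determinants, so
(\ref{caps}) holds. The derivation of (\ref{point}) from (\ref{caps}) is
unchanged.

For the FTE we use the refactorization argument of \cite{K,KKS}. At the
crossing of lines $i,j$, let $X_{ij}$ be the $2\times2$ matrix over $M$ that
has row sums $1$ and takes the column of incoming variables to the column of
outgoing ones. It acts on the coordinates $i,j$. Denote by $Y_{ij}$ the same
matrices after applying~$R_M$.

By (\ref{hex}), the four variables at a crossing are the slopes of four
chords through one vertex $(\xi,\eta)$ of the hexagon. The intercept of such
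a chord is $\eta-\kappa\xi$. So the matrix at that crossing also takes
incoming intercepts to outgoing ones. It follows that
\begin{equation}
X_{12}X_{13}X_{23}=Y_{23}Y_{13}Y_{12},
\label{refac}
\end{equation}
since the two sides agree on three columns: the column of ones, the column
$(p,q,r)$, and the column of the corresponding intercepts. These columns
form an invertible matrix, as three consecutive sides of a hexagon are not
concurrent.

For four lines, the FTE says that applying $R_M$ to the triples of lines
$123$, $124$, $134$, $234$ gives the same edge variables as applying it in
the opposite order. By (\ref{refac}), both orders lead to factorizations
$$
\Pi=Y_{34}Y_{24}Y_{14}\cdot Y_{23}Y_{13}Y_{12}
$$
of the same matrix $\Pi$. The factors and the incoming variables determine
all edge variables, so it remains to show that the factorization is unique.
Write $Y_{i4}=\bigl(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\bigr)$,
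and mark the entries of its inverse by primes. For $i=1,2,3$,
$$
\Pi_{i4}=b_i\,d_{i-1}\cdots d_1,\qquad
(\Pi^{-1})_{4i}=d'_1\cdots d'_{i-1}\,c'_i.
$$
The entries $b_i$ and $c_i'$ determine $Y_{i4}$, because $a_i=1-b_i$,
$c_i=-(1-c_i')^{-1}c_i'a_i$ and $d_i=1-c_i$. Thus $\Pi$ determines $Y_{14}$,
$Y_{24}$, $Y_{34}$ in turn. Remove these factors and repeat the argument.
This proves the FTE.

The flip (\ref{ass}) itself is known: it is the matrix discrete Schwarzian
KP equation~\cite{KSch}, whose pentagon property is discussed in~\cite{DS}.
Tetrahedron maps built from four cluster mutations appear in~\cite{SY}.

For scalars, (\ref{ass}) coincides with (\ref{sigma}), and (\ref{refac}) shows
that both $R$ and $R_M$ are the map of~\cite{K}. One correction to~\cite{K}
is needed here. Its relation
$$
\frac{(x-y)(z-u)}{(u-v)(w-u)}\,\d u\,\d v\,\d w=
\frac{(x-h)(y-z)}{(f-h)(g-h)}\,\d f\,\d g\,\d h
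$$
is derived with the matrices fixed, and does not give the Jacobian of $R$ at
fixed outer variables. For the hexagon with vertices $(i,i^2)$,
$i=0,\ldots,5$, we have $(u,v,w)=(4,8,6)$ and $(f,g,h)=(4,2,6)$. Both this
relation and (\ref{point}) then give a Jacobian of modulus~$1$. After
$\kappa\mapsto-1/\kappa$, M\"obius invariance forces the value
$(uvw/fgh)^2=16$, whereas the relation gives~$4$. The correct formula is
(\ref{point}) with all $\theta_i=0$.

\subsection*{Failure of the pentagon equation for cones}

The FPE asks that the sequences of two and of three flips joining two
triangulations of a pentagon give the same labels. {\em The flip
(\ref{sigma}) satisfies the FPE if and only if $\rho=1$.}

For $\rho=1$ this follows from the description by slopes, as in~\cite{KS}.
For $\rho\ge2$, the algebra $V$ has a unital subalgebra
${\rm Sym}_2(\mathbb R)\oplus\mathbb R^{\rho-2}$, on which the flip acts
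componentwise. So it suffices to treat $V={\rm Sym}_2(\mathbb R)$.

Take two generic real pentagons $(\xi_i,\eta_i)$ and $(\xi'_i,\eta'_i)$ with
vertices ordered along graphs of strictly convex functions. The labels
${\rm diag}(\kappa_{ij},\kappa'_{ij})$ formed from their slopes are admissible
and related by flips. Add infinitesimal off-diagonal entries
$\varepsilon_{ij}$, and put
$\omega_{ij}=(\xi_j-\xi_i)(\xi'_j-\xi'_i)\varepsilon_{ij}$.

The flip in the quadrilateral without vertex $k$ imposes a nonzero linear
relation $L_k$ on its six $\omega$'s. By Section~\ref{sec Mob}, $L_k$ holds
for the infinitesimal M\"obius transformations
$\varepsilon=1,\kappa,\kappa',\kappa\kappa'$. These are
$$
\omega_{ij}=(F_j-F_i)(F'_j-F'_i),\qquad F\in\{\xi,\eta\},\quad
F'\in\{\xi',\eta'\}.
$$
They are linearly independent: the functions on four vertices modulo
constants form a 3-space, and two distinct planes in it have a
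4-dimensional symmetric product.

Let $c^k\in\mathbb R^5$, with $c^k_k=0$, be the affine dependence among the
four vertices of the first pentagon, and $c'^k$ that of the second. If
$\sum c_i=0$, then
$$
\sum_{i<j}c_ic_j(F_j-F_i)(F'_j-F'_i)=
-\Bigl(\sum c_iF_i\Bigr)\Bigl(\sum c_iF'_i\Bigr).
$$
So $c^k$ and $c'^k$ give a basis of the relations satisfied by the four
solutions above, and
$$
L_k=\sum_{i<j}\bigl(U_k\,c^k_ic^k_j+U'_k\,c'^k_ic'^k_j\bigr)\omega_{ij}.
$$
The coefficients $U_k,U'_k$ are quotients of analytic functions of the two
pentagons. They are interchanged when the pentagons are, and they do not
both vanish. Hence both are generically nonzero.

If the FPE held, the five relations would leave free seven of the ten
$\omega$'s. There would then be a 2-dimensional space of vectors $(\tau_k)$
with $\sum\tau_kL_k=0$. For each of them, the matrix
$$
\sum_k\tau_kU_k\,c^k(c^k)^{\rm T}+\sum_k\tau_kU'_k\,c'^k(c'^k)^{\rm T}
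$$
has zero off-diagonal entries and zero row sums, so it vanishes. The $c^k$
span a plane, the $c'^k$ span another, and generically these meet only
in~$0$. So the two sums vanish separately.

Thus the five squares $c^k(c^k)^{\rm T}$, which lie on a conic, have the same
linear dependencies as the five squares $c'^k(c'^k)^{\rm T}$, up to rescaling.
Five points determine a conic, so the five directions $c^k$ have the same
cross-ratios as the $c'^k$. But these directions are cut out of their plane
by the five coordinate hyperplanes, and the plane ranges over an open set of
planes in $\{\sum c_i=0\}$. Their cross-ratios are therefore not constant.
As the two pentagons were chosen independently, this is a contradiction.

\section{Discussion}

The tetrahedral amplitude turns out to be a six-point dual amplitude written
in two channels, and its YBE follows from four applications of duality.
This answers in part the question in~\cite{K} about the relation between the
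pentagonal and tetrahedral constructions. The argument does not use the FPE,
which is why it works for all symmetric cones.

Some questions remain. I do not know whether the map (\ref{R}) satisfies the
FTE when $\rho\ge2$. For full matrix algebras I have proved the identity of
integrands but make no claim about convergence. Finally, I expect the
kernels (\ref{K}) to be integral forms of rational $R$-matrices, with
finite-dimensional reductions of the kind found in~\cite{OW}. This is known
for $\rho=1$ \cite{DKK}, and I have not proved it in general.

\end{document}
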